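\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{A Sharp Hamming Distance Law for State Transition Susceptibility in Quantum Annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
State transition susceptibility measures how easily a reverse anneal that starts in one classical state is carried to a second state, which is encoded in an h-gain field. It has been mapped by enumerating all $2^n$ initial states, for ground state targets and $n\le 8$ qubits, and its decrease with Hamming distance was found as an empirical trend. We show that this trend becomes a sharp law when the h-gain strength is drawn independently for each qubit. For every Ising problem and every two states at Hamming distance $d$, the susceptibility is then at most $(1-e^{-\lambda})^d$, where $\lambda$ is an explicit integral of the squared transverse field. The bound holds for every environment that couples to the qubits longitudinally, at any temperature and coupling strength and with any memory. It is asymptotically attained for every Ising and every pair of states, including excited targets. At a fixed schedule and accuracy, the whole susceptibility map of a target can therefore be obtained from polynomially many initial states, and we determine their number up to a constant factor. With one strength common to all qubits, no such law holds. The proof combines Jensen's formula with the semidefinite duality behind parallel repetition of quantum interactive proofs. All results are analytical.
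\end{abstract}

\section{Introduction}
\label{sec:intro}

Quantum annealing searches for low energy states of an Ising problem by letting a transverse field drive transitions between classical spin configurations \cite{KN,Johnson}. With $\hbar=1$, a D-Wave annealer implements
\begin{equation}
\label{eq:dwave}
H(t)=-\frac{A(s)}{2}\sum_i X_i+\frac{B(s)}{2}\Big(g(t)\sum_i f_iZ_i+\sum_{i>j}J_{ij}Z_iZ_j\Big).
\end{equation}
Here $X_i,Z_i$ are Pauli matrices, $s=s(t)$ is the anneal schedule, and $g(t)$ is the h-gain schedule, which multiplies the linear terms $f_i$. Reverse annealing starts the evolution in a chosen classical state \cite{Perdomo,Chancellor}, and the linear terms can point toward a second classical state \cite{PHD}.

Pelofske \cite{Pelofske} combined these two controls to measure a distance between classical states. The resulting susceptibility is the probability of reaching the second state, averaged over the strength of the h-gain. On three Isings with $6$ to $8$ variables it decreased with Hamming distance, showed little relation to energy, and depended on the degrees of the flipped variables. That study has three limitations. Its targets are ground states, it enumerates all $2^n$ initial states, and it gives no law that could be carried to other instances or sizes.

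Other experiments have examined relaxation and memory in reverse annealing \cite{Mehta,Lozano}, recovery of ground states from competing states \cite{Romero}, and hysteresis under a swept h-gain \cite{Barrows}. The available theory mostly relies on perturbative tunneling rates and master equations \cite{AA,Bando,Mehta} or on mean-field models \cite{Ohkuwa,Baldwin}. The choice of noise model matters, since the usual weak coupling description can fail for reverse annealing \cite{Bando}. Rigorous statements for general instances come from quantum speed limits \cite{GP,Bench,Hamazaki}. In their trajectory-independent forms these are of first order in the transverse field. They do not restrict the Hamming distance travelled once $\int A\,dt$ is large, as it is during a long pause.

In this article we change the susceptibility measurement in one respect: each qubit receives its own random h-gain strength, uniform in a window of width $R$. Call the resulting susceptibility $\bar\chi$. If the h-gain is positive while the transverse field is on, we prove that any two states $a,b$ at Hamming distance $d$ satisfy
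\begin{equation}
\label{eq:main}
\bar\chi(a\to b)\le\big(1-e^{-\lambda}\big)^{d},\qquad
\lambda=\frac{\pi}{2R}\int\frac{A(s(t))^2}{B(s(t))\,g(t)}\,dt .
\end{equation}
The right side depends neither on the couplings, nor on the number of qubits, nor on the longitudinal noise. No smaller function of $\lambda$ and $d$ can replace it, for any Ising and any pair of states. Since $\lambda$ is of second order in $A$, the bound can remain informative when $\int A\,dt$ is in the thousands.

The proof adapts two known ideas. The first comes from magnetic resonance. For one isolated spin, the polynomial description of a pulse \cite{SLR} and inverse scattering relate the pulse energy to the logarithm of the inversion profile \cite{Epstein,Magland,LeRoux}. We extend the resulting inequality to a spin coupled to an arbitrary quantum environment. The second is perfect parallel repetition for quantum interactive proofs \cite{KW,Gutoski}. We use it through dual operators like those in Kitaev's analysis of coin flipping, as presented in \cite{ABDR}. It was also known that some environments leave the Landau--Zener probability of a single qubit unchanged \cite{AoRammer,Wubs}. To our knowledge, the many-qubit law \eqref{eq:main} and its consequences are new.

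\section{Methods}
\label{sec:methods}

Section \ref{sec:model} specifies the annealer and its environment. Section \ref{sec:encoding} describes the randomized encoding, and Section \ref{sec:metrics} defines the quantities to be bounded.

\subsection{Problem Isings and annealer model}
\label{sec:model}

Classical states are vectors $x\in\{\pm1\}^n$, and $x^{(i)}$ is $x$ with variable $i$ flipped. An operator on the qubits and their environment is \emph{longitudinal} if it has the form $\sum_x\ket{x}\bra{x}\otimes O_x$. On the time interval $[0,T]$ we consider
\begin{equation}
\label{eq:model}
H_h(t)=-\Gamma(t)\sum_iX_i-\kappa(t)\sum_ih_ib_iZ_i+K(t),
\end{equation}
where $\Gamma$ and $\kappa$ are continuous and $K(t)$ is longitudinal. Equation \eqref{eq:dwave} corresponds to $\Gamma=A/2$, $\kappa=Bg/2$ and $f_i=-h_ib_i$. The term $K(t)$ contains the problem Ising, any further linear terms, the Hamiltonian of the environment, and its coupling to the qubits. This covers the standard models of flux noise \cite{AA,Bando}, with independent or shared baths. It also covers measurements of the $Z_i$ followed by longitudinal feedback.

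The operator $K(t)$ may be unbounded. We only use its propagator $W(t)$, with $W(0)=1$, which we assume to be unitary, longitudinal, and strongly continuous except at finitely many times. The full propagator $U_h$ is defined by the Dyson series in the bounded transverse term.

\subsection{State encoding methods}
\label{sec:encoding}

The anneal starts in $\ket{a}\otimes\psi$. Here $a$ is the classical state set by reverse annealing and $\psi$ is the state of the environment. Mixed states and classical noise are included by purification. The target $b$ is any classical state, and it is encoded in the signs of the linear terms. We call the magnitudes $h_i$ the \emph{gains}. Both $\psi$ and $W$ may depend on $a$ and $b$, but neither depends on the gains.

In \cite{Pelofske} all gains are equal, and their common value is scanned over $[0,R]$ with $R=3$. In the \emph{randomized h-gain encoding} the gains are independent and uniform on a window of width $R$. The window is $[0,R]$ unless stated otherwise. This needs no new control, because the linear terms are programmed individually.

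\subsection{Metrics}
\label{sec:metrics}

Let $D=\{i:a_i\ne b_i\}$ and $d=|D|$. The transition probability and the two susceptibilities are
\begin{equation}
P_h(a\to b)=\big\|\bra{b}U_h\ket{a}\psi\big\|^2,\qquad
\chi=\frac1R\int_0^RP_{(u,\dots,u)}\,du,\qquad
\bar\chi=\E\,P_h .
\end{equation}
Thus $\chi$ is the metric of \cite{Pelofske}, with an integral in place of a grid, and $\bar\chi$ is its randomized version.

Let $I\subseteq[0,T]$ be any closed interval on which $\kappa>0$. We allow $I$ to be empty. Define
\begin{equation}
\label{eq:lambda}
\lambda=\frac{\pi}{R}\int_I\frac{\Gamma^2}{\kappa}\,dt,\qquad
\alpha=\int_{[0,T]\setminus I}|\Gamma|\,dt,\qquad
\omega(\lambda,\alpha)=\sin^2\min\Big\{\frac\pi2,\ \alpha+\arccos e^{-\lambda/2}\Big\}.
\end{equation}
The angle $\alpha$ accounts for any transverse field that acts before the h-gain is switched on or after it is switched off. When $\alpha=0$ we have $\omega=1-e^{-\lambda}$. We also write $\tau(t)=\int_0^t\kappa$.

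\section{Results}
\label{sec:results}

Section \ref{sec:law} proves the Hamming distance law, and Section \ref{sec:sharp} shows that it is attained. Section \ref{sec:weak} gives a matching lower bound at weak transverse field. Section \ref{sec:cost} determines how many initial states a susceptibility map needs. Section \ref{sec:common} returns to a common gain and to reverse annealing alone.

\subsection{The Hamming distance law}
\label{sec:law}

\begin{theorem}
\label{thm:law}
Let the gains be independent, each with a probability density at most $1/R$. For every set $S$ of qubits, the measured state $x$ satisfies
\begin{equation}
\Pr[\,x_i\ne a_i\text{ for all }i\in S\,]\le\omega(\lambda,\alpha)^{|S|}.
\end{equation}
In particular, $\bar\chi(a\to b)\le\omega(\lambda,\alpha)^d$. If $I$ is empty, the gains may instead be any fixed numbers.
\end{theorem}

To see the scale, take a pause of $60\,\mu$s with $A/2\pi=5$ MHz, $B/2\pi=4$ GHz, $g=1$ and $R=3$. These are round illustrative values, not calibration data. Then $\int\Gamma\,dt\approx940$, whereas a resonant qubit flips completely at $\int\Gamma\,dt=\pi/2$. Nevertheless $\lambda\approx1.23$, so $\bar\chi<0.07$ at $d=8$ and $\bar\chi<4\times10^{-5}$ at $d=30$.

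We first prove the theorem in discrete time. Fix real numbers $\theta_k,\delta_k$ for $k=1,\dots,N$. Step $k$ applies a longitudinal unitary $C_k$, which does not depend on the gains, and then applies to each qubit $i$ the gate
\begin{equation}
\label{eq:step}
V_k(h_i)=e^{\mathrm{i}\theta_kX_i}\,e^{\mathrm{i}\delta_kh_ib_iZ_i}.
\end{equation}
A \emph{strategy} is a choice of environment, initial state $\psi$ and unitaries $C_k$. Consider the problem that contains qubit $i$ only, and let $v_i$ be the supremum over strategies of its flip probability, averaged over its gain. When treating one qubit we drop the index $i$ and write $\Pi$ for the projector on the flipped state.

\begin{lemma}
\label{lem:one}
Let $\mathcal I$ be a block of consecutive steps with $\delta_k=\delta>0$ and $|\theta_k|<\pi/2$. Suppose that the gain has density at most $1/R$ and lies in an interval of length $\pi/\delta$. Then $v\le\omega(\lambda',\alpha')$, where
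\[
\lambda'=-\frac{\pi}{R\delta}\sum_{k\in\mathcal I}\ln\cos^2\theta_k,\qquad
\alpha'=\sum_{k\notin\mathcal I}|\theta_k| .
\]
If $\mathcal I$ is empty, this holds with $\lambda'=0$ and no assumption on the gain.
\end{lemma}

\begin{proof}
Suppose first that $\theta_k=0$ outside $\mathcal I$. If $\mathcal I$ is empty, the qubit never flips. Otherwise, the steps before $\mathcal I$ contribute a global phase and a change of $\psi$ that is independent of $h$. The steps after $\mathcal I$ do not change the flip probability $p(h)$. Up to a global phase, the gates inside $\mathcal I$ are
\[
e^{\mathrm{i}\theta_kX}(1-\Pi+z\Pi),\qquad z=e^{-2\mathrm{i}\delta abh}.
\]
The unflipped component of the state after the block is therefore a polynomial $F(z)$, whose coefficients are vectors of the environment. On the unit circle, $\|F(z)\|^2=1-p(h)$.

At $z=0$ the flipped component is removed before each rotation, and each $C_k$ acts unitarily on the unflipped component. Hence $\|F(0)\|=\prod_{k\in\mathcal I}\cos\theta_k$ for every strategy. Apply Jensen's formula to the scalar polynomial $\langle F(0),F(z)\rangle/\|F(0)\|$, whose modulus is at most $\|F(z)\|$. This gives
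\[
\frac1{2\pi}\int_0^{2\pi}\ln\|F(e^{\mathrm{i}\varphi})\|^2\,d\varphi\ \ge\ \sum_{k\in\mathcal I}\ln\cos^2\theta_k .
\]
As $h$ crosses an interval of length $\pi/\delta$, the point $z$ goes once around the circle. The function $-\ln(1-p)$ is nonnegative and the density of $h$ is at most $1/R$, so $\E[-\ln(1-p)]\le\lambda'$. By convexity of the exponential, $\E\,p\le1-e^{-\lambda'}$.

Now restore the other rotations. Regard the family of states indexed by $h$ as one unit vector $\phi$, with the inner product averaged over $h$. The angle $\arccos|\langle\phi,\phi'\rangle|$ is unitarily invariant and obeys the triangle inequality. A gate $e^{\mathrm{i}\theta X}$ moves a vector by an angle of at most $|\theta|$. Restoring the rotations one at a time thus moves the final vector by at most $\alpha'$. The quantity $\arcsin\|\Pi\phi\|=\arcsin\sqrt{\E\,p}$ is the angle between $\phi$ and the kernel of $\Pi$. It is therefore at most $\alpha'+\arccos e^{-\lambda'/2}$.
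\end{proof}

The next lemma shows that interactions, entanglement and a shared environment cannot improve on the best separate strategies.

\begin{lemma}
\label{lem:product}
For independent gains and every $n$-qubit strategy, the probability that all qubits in $S$ flip is at most $\prod_{i\in S}v_i$.
\end{lemma}

\begin{proof}
\emph{Reduction to finite dimension.} For every strategy, on one qubit or on $n$, each outcome probability is, as a function of $h_i$, a linear combination of the finitely many functions $\exp(2\mathrm{i}h_i\sum_kc_k\delta_k)$ with $c_k\in\{0,\pm1\}$. By Carath\'eodory's theorem, some finitely supported law gives all these functions the same means. Replacing each gain law in this way changes neither side of the inequality.

If a gain takes the values $h^{(j)}$ with probabilities $p_j$, attach to its qubit a register $G$ in the state $\sum_j\sqrt{p_j}\ket j$, and put $V_k=\sum_jV_k(h^{(j)})\otimes\ket j\bra j$. Strategies do not act on $G$, so this reproduces the average over the gain. Let $\rho_{\rm in}$ be the pure initial state of the qubit and $G$.

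\emph{A semidefinite program for one qubit.} Put $\mathcal D(\rho)=(\rho+Z\rho Z)/2$. Consider the problem of maximizing $\tr(\Pi V_N\rho_NV_N^\dagger)$ over operators $\rho_1,\dots,\rho_N\ge0$ on the qubit and $G$, subject to
\[
\mathcal D(\rho_1)=\mathcal D(\rho_{\rm in}),\qquad
\mathcal D(\rho_{k+1})=\mathcal D(V_k\rho_kV_k^\dagger)\quad(k<N).
\]
Every feasible sequence is realized by a strategy, with $\rho_k$ the reduced state just after $C_k$. To see this, take an environment of dimension $2\dim G$ and use induction on $k$. Write the state before $C_k$ as $\sum_{x=\pm1}\ket x\phi_x$, and write a purification of $\rho_k$ as $\sum_x\ket x\phi'_x$. The constraint says that $\phi_x$ and $\phi'_x$ have the same reduced operator on $G$. So $\phi'_x=C_{k,x}\phi_x$ for some unitary $C_{k,x}$ of the environment, and we take $C_k=\sum_x\ket x\bra x\otimes C_{k,x}$. The maximum is thus at most $v$.

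The dual problem minimizes $\tr(Y_1\rho_{\rm in})$ over Hermitian operators $Y_1,\dots,Y_N$ with
\begin{equation}
\label{eq:dual}
[Y_k,Z]=0,\qquad Y_k\ge V_k^\dagger Y_{k+1}V_k,\qquad Y_{N+1}:=\Pi .
\end{equation}
The primal is feasible, and $Y_k=(N+2-k)\cdot1$ is strictly feasible for the dual. By Slater's theorem \cite{Watrous} the two optimal values agree. For each $\epsilon>0$ there is thus a solution of \eqref{eq:dual} with $\tr(Y_1\rho_{\rm in})\le v+\epsilon$. Backward induction shows that all $Y_k\ge0$.

\emph{Many qubits.} Choose such a solution $Y_{i,k}$ for each $i\in S$, and let $\mathbf Y_k=\bigotimes_{i\in S}Y_{i,k}$. Inequalities between positive operators are preserved by tensor products. Hence $\mathbf Y_k\ge\mathbf V_k^\dagger\mathbf Y_{k+1}\mathbf V_k$, where $\mathbf V_k$ is the product of the $n$ gates of step $k$.

Both $\mathbf Y_k$ and $C_k$ are block diagonal in the classical state $x$. Within a block, $\mathbf Y_k$ acts only on the gain registers and $C_k$ acts only on the environment. They therefore commute. It follows that the mean of $\mathbf Y_{k+1}$ after step $k$ is at most the mean of $\mathbf Y_k$ before step $k$. The final mean of $\mathbf Y_{N+1}$ is the probability to be bounded, and the initial mean of $\mathbf Y_1$ is at most $\prod_{i\in S}(v_i+\epsilon)$. Let $\epsilon\to0$.
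\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
We may assume that the gains are bounded. Indeed, conditioning on $\max_i|h_i|\le M$ preserves independence, and its effect on the probability and on the density bound vanishes as $M\to\infty$.

Take partitions $0=t_0<\dots<t_N=T$ with mesh tending to zero. Choose them to contain the endpoints of $I$ and to cut $I$ into pieces with equal increments $\delta$ of $\tau$. Put
\[
\theta_k=\int_{t_{k-1}}^{t_k}\Gamma\,dt,\qquad
\delta_k=\tau(t_k)-\tau(t_{k-1}),\qquad
C_k=W(t_k)W(t_{k-1})^\dagger .
\]
Let $W_h(t)=W(t)\exp(\mathrm{i}\tau(t)\sum_ih_ib_iZ_i)$ and $X_h(t)=W_h(t)^\dagger(\sum_iX_i)W_h(t)$. The true state is $W_h(t)\phi(t)$, where $\dot\phi=\mathrm{i}\Gamma X_h\phi$. Replacing $X_h(t)$ by $X_h(t_k)$ on $(t_{k-1},t_k]$ gives exactly the discrete evolution \eqref{eq:step}. By Duhamel's formula, the two final states differ in norm by at most
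\[
\sum_k\int_{t_{k-1}}^{t_k}|\Gamma(t)|\,\big\|\big(X_h(t_k)-X_h(t)\big)\phi(t)\big\|\,dt .
\]
This tends to zero for each $h$, by strong continuity and dominated convergence. The averaged probabilities then converge as well.

Let $\mathcal I$ consist of the steps inside $I$. Then $\alpha'\le\alpha$, and Lemma \ref{lem:one} applies once the mesh is small. For $k\in\mathcal I$, the Cauchy--Schwarz inequality gives $\theta_k^2\le\delta\int_{t_{k-1}}^{t_k}\Gamma^2/\kappa\,dt$. Also $-\ln\cos^2\theta_k=(1+o(1))\theta_k^2$ uniformly in $k$. Hence $\limsup\lambda'\le\lambda$. Since $\omega$ is continuous and nondecreasing in both arguments, Lemmas \ref{lem:one} and \ref{lem:product} give the result.
\end{proof}

Two consequences follow directly. First, let $\alpha=0$ and $d\ge1$. Since $(1-e^{-\lambda})^d\le\exp(-de^{-\lambda})$, reaching $\bar\chi\ge p$ with $0<p<1$ requires $\lambda\ge\ln d-\ln\ln(1/p)$. For a constant pause this reads
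\begin{equation}
T\ \ge\ \frac{R\kappa}{\pi\Gamma^2}\Big(\ln d-\ln\ln\frac1p\Big).
\end{equation}
Second, the anneal is confined to a Hamming ball. If $m$ is the number of flipped qubits and $y\ge0$, expanding over sets $S$ gives $\E(1+y)^m\le(1+y\omega)^n$. As in \cite{PS}, Markov's inequality with the best $y$ yields, for $\omega<q<1$,
\begin{equation}
\Pr[m\ge qn]\le\Big[\Big(\frac{\omega}{q}\Big)^{q}\Big(\frac{1-\omega}{1-q}\Big)^{1-q}\Big]^n .
\end{equation}

\subsection{Optimal transitions to arbitrary targets}
\label{sec:sharp}

We give two ways to attain the bound. The first works with any bounded environment, using an additional ramp and a wide window. The second needs no ramp and keeps the window and couplings fixed, but uses a particular environment. Neither requires $b$ to be a ground state.

\begin{theorem}
\label{thm:sharp}
Fix $n$ and $\lambda>0$. Let $\kappa=1$ and let $\Gamma$ be constant, with $\pi\Gamma^2T/R=\lambda$.
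\begin{enumerate}
\item[(a)] Fix $T$, $a$, $b$, $\psi$ and any uniformly bounded longitudinal $K(t)$. Add to $K(t)$ the ramp $R(1-t/T)\sum_{i\in D}b_iZ_i$. Then $\bar\chi(a\to b)\to(1-e^{-\lambda})^d$ as $R\to\infty$.
\item[(b)] Fix $R$, an Ising energy $E(x)$ and $\epsilon>0$. There are a time $T$ and an environment such that $\bar\chi(a\to b)\ge(1-e^{-\lambda})^d-\epsilon$ for all $4^n$ pairs $(a,b)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
We use the Landau--Zener solution \cite{Zener} in the following form. Consider the propagator of $\pm sZ-cX$ between times $s'$ and $s$, with $c$ fixed and $|s|,|s'|\to\infty$. Its off-diagonal entries tend to zero if $ss'>0$. Their squared moduli tend to $1-e^{-\pi c^2}$ if $ss'<0$.

Write $h_i=R(1-t_i/T)$ and fix the numbers $t_i\in(0,T)$. Without $K$, a qubit in $D$ has the Hamiltonian $(R/T)(t_i-t)b_iZ_i-\Gamma X_i$. This is the Landau--Zener problem with $s=\sqrt{R/T}\,(t-t_i)$ and $\pi c^2=\lambda$. Let $O_i$ be its propagator from $0$ to $T$, so that $|\bra{b_i}O_i\ket{a_i}|^2\to1-e^{-\lambda}$. A qubit outside $D$ has a constant Hamiltonian, and its propagator has off-diagonal entries of modulus at most $\Gamma/h_i\to0$.

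Let $U_0(t)$ be the $n$-qubit propagator without $K$, and let $O(t)$ be the product of the $O_i$ with $i\in D$ and $t_i<t$. For each $t$ different from all $t_i$, the statements above give $U_0(t)=\Lambda(t)O(t)+o(1)$ with a diagonal unitary $\Lambda(t)$. Since $\Lambda(t)$ commutes with $K(t)$,
\[
\int_0^T\big\|U_0^\dagger KU_0-O^\dagger KO\big\|\,dt\to0
\]
by dominated convergence. Apply Duhamel's formula in the interaction picture of $U_0$. Up to a final diagonal unitary and an error $o(1)$, the full evolution equals the evolution under $K$, interrupted by the gate $O_i$ at time $t_i$ for each $i\in D$.

In this evolution each qubit of $D$ meets exactly one gate that is not longitudinal, and the other qubits meet none. The component along $\ket b$ is therefore $\prod_{i\in D}\bra{b_i}O_i\ket{a_i}$ times a unit vector. Thus $P_h\to(1-e^{-\lambda})^d$, and averaging over the $t_i$ proves (a).
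\end{proof}

\begin{proof}[Proof of (b)]
Divide the anneal into slots of length $\ell$, and fix a probability density $\nu$. At the start of each slot the environment copies the classical state $x$ into a fresh register and draws independent numbers $\eta_i$ from $\nu$. During the slot it adds the energy $2\eta_i+E(x)-E(x^{(i)})$ for each qubit $i$ that differs from $x_i$. This evolution is longitudinal and does not depend on $a$, $b$ or $h$.

For fixed $h$, the recorded states form a Markov chain. Within a slot, flipping qubit $i$ alone changes the total diagonal energy by $2y_i$, where $y_i=\eta_i+h_ib_ix_i$. By the Dyson series, the chain moves from $x$ to $x^{(i)}$ with probability
\[
\Gamma^2\,\E_\eta\frac{\sin^2(\ell y_i)}{y_i^2}+O(\Gamma^3),
\]
and it changes several variables with probability $O(\Gamma^4)$. The constants depend only on $n$ and $\ell$.

The number of slots is $T/\ell=\lambda R/(\pi\ell\Gamma^2)$. Let it tend to infinity through the integers, with $\ell$ fixed. The transition matrix of the whole anneal converges to that of a continuous time chain run for unit time. In that chain the qubits are independent, and qubit $i$ flips at rate $\lambda R\,\E_\eta[\sin^2(\ell y_i)/(\pi\ell y_i^2)]$. The expression in brackets is the Fej\'er kernel. As $\ell\to\infty$ the rate therefore tends to
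\begin{equation}
\label{eq:rate}
\lambda R\,\nu(-h_ib_ix_i)
\end{equation}
wherever $\nu$ is continuous.

Take $\nu$ uniform on $[0,R]$. For $0<h_i<R$, the rate is $\lambda$ when $x_i\ne b_i$ and zero when $x_i=b_i$. So $P_h(a\to b)\to(1-e^{-\lambda})^d$ in the iterated limit. Averaging over $h$ proves (b), since there are finitely many pairs.
\end{proof}

Let $\bar\chi^*(a\to b)$ be the supremum of $\bar\chi$ for a given Ising, over environments and over schedules with $\alpha=0$ and a given $\lambda$. Theorems \ref{thm:law} and \ref{thm:sharp} together show that
\begin{equation}
-\ln\bar\chi^*(a\to b)=d\,\ln\frac{1}{1-e^{-\lambda}} .
\end{equation}
The distance defined by the optimal susceptibility is thus exactly a multiple of the Hamming distance.

\subsection{Energy and degree at weak transverse field}
\label{sec:weak}

At weak transverse field the bound is nearly attained without a ramp or a special environment, provided that the window is wide and includes negative gains.

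\begin{theorem}
\label{thm:weak}
Let $\alpha=0$, $\lambda>0$ and $d\ge1$, and replace $\Gamma$ by $\epsilon\Gamma$. For every Ising and environment there is a probability density $q$ on $\mathbb R^D$, independent of the gain window $\Omega$, such that
\[
\lim_{\epsilon\to0}\frac{\bar\chi(a\to b)}{(1-e^{-\epsilon^2\lambda})^d}=w:=\int_{\Omega^D}q .
\]
In particular, $w\to1$ for $\Omega=[-R/2,R/2]$ as $R\to\infty$.

Suppose further that $\|K_x(t)-K_{x^{(i)}}(t)\|\le2\kappa(t)L_i$ on $I$ for all $x$ and $i$. Suppose also that $\gamma=\Gamma/\kappa$, as a function of $\tau$, is Lipschitz and vanishes at the ends of $\tau(I)$. With $\zeta=\|\gamma'\|_2/(2\|\gamma\|_2)$, the same window gives
\begin{equation}
\label{eq:w}
1-\frac{4}{R^2}\sum_{i\in D}(L_i+\zeta)^2\ \le\ w\ \le\ 1 .
\end{equation}
\end{theorem}

\begin{proof}
The lowest Dyson term that connects $a$ to $b$ flips each $i\in D$ once, at a time $t_i\in I$. Put $\tau_i=\tau(t_i)$. Up to a phase and an error $O(\epsilon^{d+1})$ that is uniform in $h$, the vector $\bra bU_h\ket a\psi$ equals $\epsilon^d\hat\Phi(h)$, where
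\[
\hat\Phi(h)=\int\Phi(\boldsymbol\tau)\,e^{-2\mathrm{i}\sum_{i\in D}h_i\tau_i}\,d\boldsymbol\tau,\qquad
\Phi(\boldsymbol\tau)=\Psi(\boldsymbol\tau)\prod_{i\in D}\gamma(\tau_i).
\]
Here $\Psi$ is the result of evolving $\psi$ under $K$ along the classical path with these flip times. It is a unit vector and does not depend on $h$. Plancherel's theorem gives
\[
\int_{\mathbb R^D}\|\hat\Phi\|^2\,dh=\pi^d\|\Phi\|_2^2=\Big(\pi\int_I\frac{\Gamma^2}{\kappa}\,dt\Big)^d=(\lambda R)^d .
\]
The first claim follows with $q=\|\hat\Phi\|^2/(\lambda R)^d$.

Under the further assumptions, Duhamel's formula shows that $\Psi$ is $2L_i$-Lipschitz in $\tau_i$. Hence $\Phi$, extended by zero, is Lipschitz, and $\|\partial_i\Phi\|_2\le2(L_i+\zeta)\|\Phi\|_2$. Plancherel's theorem now gives $\int h_i^2q\le(L_i+\zeta)^2$. Chebyshev's inequality and a union bound give \eqref{eq:w}.
\end{proof}

For an isolated Ising with couplings $\pm1$ and $g=1$, one can take $L_i$ to be the degree of variable $i$. In this regime the Hamming distance sets the susceptibility, while energy and degree enter only through $w$. Their effect disappears as the window widens.

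\subsection{The cost of a susceptibility map}
\label{sec:cost}

The susceptibility map of a target $b$ is the list of the $2^n$ values $\bar\chi(a\to b)$. Assume that $\alpha=0$, $\lambda>0$, and that separate anneals are independent. Fix an accuracy $0<\epsilon<1/2$. Let $r$ be the largest integer with $(1-e^{-\lambda})^r>2\epsilon$, which does not depend on $n$, and put
\[
N_r=\sum_{k\le r}\binom nk\le(n+1)^r .
\]

\begin{theorem}
\label{thm:cost}
For every target, Ising and environment, all $2^n$ entries of the map can be estimated within $\epsilon$, with probability at least $1-p$, from $N_r$ initial states and $\lceil\ln(2N_r/p)/(2\epsilon^2)\rceil$ anneals per state.

Conversely, for every Ising and target there is a schedule with the same $\lambda$ for which any procedure that reaches this accuracy with probability $2/3$, in every environment, needs at least $\frac23(N_r-1)-1$ initial states in the worst case.
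\end{theorem}

\begin{proof}
If $d>r$, Theorem \ref{thm:law} gives $0\le\bar\chi\le2\epsilon$, so we report $\epsilon$ without any measurement. For each of the other $N_r$ states, run the stated number of anneals with fresh gains and report the frequency of $b$. Hoeffding's inequality and a union bound give the first claim.

For the converse we may assume $N_r>1$. Hide a state $a^*$, chosen uniformly among the $N_r-1$ states with $1\le d\le r$. Use the environment of Theorem \ref{thm:sharp}(b), whose first record is the initial state. Let it take $\nu$ uniform on $[0,R]$ if that record is $a^*$, and uniform on $[2R,3R]$ otherwise. By \eqref{eq:rate}, $\bar\chi(a^*\to b)$ tends to a number greater than $2\epsilon$, while $\bar\chi(a\to b)\to0$ for $a\ne a^*,b$.

For suitable $\ell$ and $T$, the largest entry of an accurate map, apart from the entry at $b$, therefore identifies $a^*$. Anneals that start anywhere other than $a^*$ have outcome laws that do not depend on $a^*$. A procedure that uses at most $m$ initial states thus identifies $a^*$ with probability at most $(m+1)/(N_r-1)$.
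\end{proof}

Reference \cite{Pelofske} asks for a Markov matrix between all classical states. The symmetric window $[-R/2,R/2]$ provides one, because the law of the linear terms is then the same for every $b$. If $K$ and $\psi$ do not depend on $b$, the matrix $\bar\chi(a\to b)$ is stochastic, and one batch of anneals samples a whole row. By Theorem \ref{thm:law}, its entries above $2\epsilon$ all lie within Hamming distance $r$ of the diagonal.

\subsection{Common gain and reverse annealing only}
\label{sec:common}

The independence of the gains cannot be dropped. With a common gain, all qubits can be resonant together, and the decay with distance can be as slow as $1/\ln d$.

\begin{proposition}
\label{prop:common}
For every Ising, every $\lambda>0$ and every pair of states with $d\ge1$, there are an environment and a constant schedule with this $\lambda$ such that
\[
\chi(a\to b)\ge\frac13\min\Big\{1,\frac{\lambda}{\ln 2d}\Big\}.
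\]
\end{proposition}

\begin{proof}
Put $m=\max\{1,\lambda^{-1}\ln2d\}$, and take $\nu$ uniform on $[0,R/m]$ in \eqref{eq:rate}. For a common gain in $(0,R/m)$, the limiting transition probability is $(1-e^{-m\lambda})^d\ge1-de^{-m\lambda}\ge1/2$. So the limit of $\chi$ is at least $1/(2m)$, which exceeds $1/(3m)$.
\end{proof}

Theorem \ref{thm:law} still constrains the unmodified experiment of \cite{Pelofske}, and reverse annealing without an h-gain, in two ways. First, taking $I$ empty shows that every point of every response curve obeys
\[
P_h(a\to b)\le\sin^{2d}\min\Big\{\frac\pi2,\int_0^T|\Gamma|\,dt\Big\}.
\]
Second, suppose that the linear terms have static errors $\frac12B(s)\sum_i\xi_iZ_i$, with independent Gaussian $\xi_i$ of standard deviation $\sigma$. Put all programmed fields into $K$, and let the errors play the role of the gains. The error-averaged transition probability then obeys \eqref{eq:main} with $g=1$ and $R=\sqrt{2\pi}\,\sigma$, whatever h-gain schedule is programmed. For small errors this $\lambda$ is large, so deliberate randomization gives a much stronger bound.

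\section{Discussion and Conclusion}
\label{sec:discussion}

Drawing the h-gain strengths independently turns the Hamming distance trend of \cite{Pelofske} into a theorem with an optimal rate. The law holds for every system size and every target. It needs no weak coupling, Markov or mean-field approximation. At fixed $\lambda$ and accuracy, it replaces the enumeration of $2^n$ initial states by a Hamming ball of polynomial size, and that size is necessary up to a constant factor if the environment is unknown.

The results have limits. They have not been tested on hardware, and they exclude noise that couples through $X_i$ or $Y_i$. The law concerns $\bar\chi$, and Proposition \ref{prop:common} shows that it is false for $\chi$. Outside the regimes of Theorems \ref{thm:sharp} and \ref{thm:weak}, a particular device may lie well below the bound. In particular, we do not derive the degree dependence measured in \cite{Pelofske}. Finally, the radius $r$ grows like $e^{\lambda}\ln(1/2\epsilon)$ for large $\lambda$, so the saving in initial states is useful only at moderate $\lambda$.

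Several questions remain open.
\begin{itemize}
\item How close do current annealers come to the bound? It has no fitted parameter, so a violation would point to a miscalibrated schedule or to effects outside \eqref{eq:model}, such as transverse noise.
\item What is the optimal probability of flipping at least $k$ out of $n$ qubits? Separate strategies need not be optimal for such events, as hedging in quantum protocols shows \cite{MW}.
\item Does a similar law hold when the randomness is in the couplings $J_{ij}$ instead of the linear terms?
\item For a given thermal bath and finite $\lambda$, how does the gap between $\bar\chi$ and the bound depend on the degrees of the flipped variables?
\end{itemize}

\end{document}
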